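\documentclass[10pt,leqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{sit}[thm]{Situation}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\sH{{\mathscr H}}
\def\na{\nabla}
\def\pa{\partial}
\def\ddc{dd^c}
\def\tH{\widetilde H}

\title{Failure of super-harmonicity for the convergence polygon of $p$-adic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

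\tableofcontents

\section{Introduction}

Dwork's transfer theorem \cite[Thm.~9.6.1]{KedBook} says that the solutions of a $p$-adic differential system with no singularity in a disk converge, at the points of the disk, at least as far as they do at its generic point. On the Berkovich line this comes from a stronger property: the logarithm of the radius of convergence is super-harmonic. That radius only sees the worst solution. The others are recorded by the \emph{convergence polygon}, and one would like the heights of this polygon to be super-harmonic as well. This is known away from a locally finite set of points, and also in the absence of Liouville numbers. The general case has remained open. We show that the answer is negative, we bound the failure sharply, and we identify its cause.

\begin{sit}\label{sit}
The field $k$ is an algebraically closed, maximally complete valued extension of $\Q_p$, and $X=D(0,1^-)$ is the open unit disk over $k$, with coordinate $x$. We are given a system
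\[
\Sigma\;:\qquad \na y:=y'-Gy=0\,,\qquad G\in M_\mu(\cO(X))\,.
\]
\end{sit}

Radii of convergence are insensitive to ground extension, the complement of a skeleton in a quasi-smooth curve is a union of open disks, and vector bundles on $X$ are free \cite{Lazard}. So Situation \ref{sit} describes any connection on any such curve, away from the skeleton.

Let $\xi\in X$, and let $t$ be a rational point above $\xi$ in a complete extension $\Omega$ of $k$. For $0<\rho\le1$, let $V_\xi(\rho)\subset\Omega^\mu$ be the space of values at $t$ of the solutions of $\Sigma$ analytic on $D(t,\rho^-)$. The \emph{radii} $R_1\le\dots\le R_\mu$ and the \emph{partial heights} $H_i$ are
\[
R_j(\xi)=\max\{\rho\le 1:\ \dim V_\xi(\rho)\ge\mu-j+1\}\,,\qquad H_i=R_1\cdots R_i
\]
(see \cite{BDV,Bal} for $j=1$, and \cite{KedBook,Pul} in general). Write $\zeta_{a,r}$ for the maximal point of $D(a,r^+)$, and $r(\zeta_{a,r})=r$. An index $j$ is \emph{non-solvable}, \emph{solvable} or \emph{over-solvable} at $\xi$ according as $R_j(\xi)$ is smaller than, equal to, or larger than $r(\xi)$. We denote by $s(\xi)$ the number of non-solvable indices. The functions $\log R_j$ are continuous and piecewise affine, and they are locally constant outside a locally finite graph, the \emph{controlling graph}. At a point $\xi$ of type 2 or 3, let $\pa_+$ be the slope towards the boundary of $X$, and $\ddc$ the sum of the slopes in all directions out of $\xi$. The properties in question are
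\[
\text{\emph{super-harmonicity}:}\quad \ddc\log H_i(\xi)\le0\,,\qquad\qquad
\text{\emph{monotonicity}:}\quad \pa_+\log H_i(\xi)\le0\,.
\]

\medskip
Both properties hold for $i=1$ and for $i\le s(\xi)$ (\cite[Thm.~11.3.2]{KedBook}, \cite{Pul}). Pulita \cite[Thm.~3.3.4]{Pul} proved super-harmonicity outside a locally finite exceptional set, and singled out its possible failure there as one of the main difficulties in the theory of the higher radii. Kedlaya proved monotonicity in residue characteristic $0$, and expressed the hope that a perturbation argument would give it for $p>0$ \cite[Thm.~6.6 and Rmk.~6.7]{KedPoly}. Poineau and Pulita pointed out a link with Liouville numbers \cite{PP3}, and deduced super-harmonicity from their index theorems when the equation is free of Liouville numbers at $\xi$ \cite[\S2.4]{PP5}. Without such a hypothesis, the best estimate was $\ddc\log H_i\le i-1$ \cite[Thm.~4]{PP4}. To our knowledge, no example of failure was known.

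\medskip
We prove that \emph{both properties fail, for every prime $p$, for an irreducible equation of order three with coefficients of degree at most one}. For a suitable $\alpha\in\Z_p$, the equation
\[
p\,y'''+x\,y''-\alpha\,y'-p^2\,y=0
\]
has total height $H_3=c\cdot\max(|x|,\rho_0)$ on an annulus $\rho_*<|x|<1$, where $c$ is a constant and $\rho_0\in(\rho_*,1)$ may be prescribed at will (Theorem \ref{thm:example}). The order three is minimal. Indeed, for every system,
\[
\ddc\log H_i(\xi)\le\max(0,\,i-2)\,,
\]
so that $H_2$ is always super-harmonic, and this bound is attained for every $i\ge2$ and every $p$ (Theorems \ref{thm:bound} and \ref{thm:sharp}).

The failure has a cohomological cause. The overconvergent de Rham cohomology of $\Sigma$ on the closed disk with maximal point $\xi$ is finite dimensional \emph{if and only if} all extensions of trivial systems by $\Sigma$ have super-harmonic heights at $\xi$ (Theorem \ref{thm:criterion}). The ``only if'' part gives super-harmonicity with no hypothesis on exponents.

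Super-harmonicity is used in \cite{PP4} to bound the size of controlling graphs. For a connection of rank $\mu$ on a projective curve of genus $g\ge1$, the bound obtained there is of order $g\mu^2$ for the first radius. For the higher radii it is less explicit, and the exceptional sets have to be taken into account. We show that the graph controlling \emph{all} the radii has at most $(g-1)\mu(\mu+1)$ ends outside the minimal skeleton, with no hypothesis on the connection (Theorem \ref{thm:global}).

\medskip
The positive results rest on one construction. Define matrices $G_{[n]}$ by $y^{(n)}/n!=G_{[n]}\,y$ for the solutions $y$ of $\Sigma$. The first radius is given by the formula \cite{BDV}
\begin{equation}\label{eq:R1}
R_1(\xi)=\min\Big(1,\ \liminf_{n\to\infty}|G_{[n]}(\xi)|^{-1/n}\Big)\,,
\end{equation}
which transports properties of analytic functions to $R_1$; see \cite{CD,BDV,PPpot}. We replace the entries of the $G_{[n]}$ by the $i\times i$ minors of the block column $(G_{[n]})_{n\le N}$. This yields functions $\tH_i\ge H_i$ whose logarithms are always super-harmonic. Equality is a regularity statement of the kind met in the theory of Lyapunov exponents. We study it with Raghunathan's argument for the multiplicative ergodic theorem \cite{Rag} and a surjectivity theorem of Robba \cite{Robba}. Singular values were used earlier, for the small radii, in \cite[Ch.~6]{KedBook}.

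The counterexamples are obtained by conjugating a singular equation with a Liouville exponent into a non-singular one. The exponent $\alpha$ is transcendental, and we do not know whether counterexamples with algebraic coefficients exist.

\section{Generalities and notation}

The norm of a vector or a matrix is the maximum of the norms of its entries. We write $|\ |_{a,\rho}$ for the sup-norm on $D(a,\rho^+)$, and we put $\pa=d/dx$, $\omega=|p|^{1/(p-1)}$ and $H_0=1$. Every point of $X$ not of type 1 is of the form $\zeta_{a,r}$ with $a\in k$. The other points of $D(a,r^+)$ are said to lie \emph{below} $\zeta_{a,r}$. The distance $d$ is normalized by $d(\zeta_{a,r},\zeta_{a,r'})=|\log(r'/r)|$.

\subsection{Ground extension}\label{sec:ground}

Since $k$ is maximally complete, every finite dimensional $k$-subspace of $\Omega$ has an orthogonal basis $c_1,\dots,c_l$. If $a\in k$ and the $y_j$ are power series in $x-a$ over $k$, then
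\begin{equation}\label{eq:orth}
\Big|\sum_j c_jy_j\Big|_{a,\rho}=\max_j|c_j|\,|y_j|_{a,\rho}\,.
\end{equation}
In particular the dimension of the space of solutions on $D(a,\rho^-)$ is the same over $k$ and over $\Omega$. The radii do not depend on the choice of $\Omega$ and $t$ \cite{Pul}.

\subsection{Variation of the radii}

The controlling graph $\Gamma$ is the set of points that lie in no open disk on which all the radii are constant. An \emph{end} of $\Gamma$ is a point of $\Gamma$ with no point of $\Gamma$ below it. We use the following result (\cite[Thm.~3.3.4]{Pul}, \cite{PP2}; for the integrality see also \cite[Thm.~11.3.2]{KedBook}).

\begin{thm}\label{thm:finite}
The functions $\log R_j$ are continuous, and piecewise affine on compact segments. The graph $\Gamma$ is locally finite. The slopes of $\log H_i$ are integers on any segment on which $i$ is non-solvable and either $i=\mu$ or $R_i<R_{i+1}$.
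\end{thm}

\begin{lemma}\label{lem:solv}
If $j$ is over-solvable at $\xi$, then $R_j$ is constant on an open disk of radius $R_j(\xi)$ containing $\xi$. If $j$ is solvable at $\xi$, then $R_j\le r(\xi)$ below $\xi$, and both $\pa_+\log R_j(\xi)$ and $\ddc\log R_j(\xi)$ are at most $1$.
\end{lemma}

\begin{proof}
Two rational points of an open disk of radius $R_j(\xi)$ are centers of the same open disks of radius $\ge R_j(\xi)$. This gives the first assertion. Let $j$ be solvable at $\xi$. If we had $R_j(\eta)>\max(r(\xi),r(\eta))$ at a point $\eta$ above or below $\xi$, the first assertion applied to $\eta$ would give $R_j(\xi)>r(\xi)$. So the downward slopes of $\log R_j$ are $\le0$, and the upward slope is $\le1$.
\end{proof}

In particular, replacing $X$ by a smaller open disk containing $\xi$, and rescaling, does not change the slopes of the $\log R_j$ at $\xi$.

\subsection{Super-harmonic functions}

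The following definition requires no regularity of the function.

\begin{defn}
A real function $u$ on the set of points of type 2 or 3 of $X$ is \emph{super-harmonic} if
\begin{equation}\label{eq:mean}
\sum_{j=0}^n\frac{u(\xi_j)-u(\xi)}{d(\xi,\xi_j)}\le0
\end{equation}
whenever $\xi_0$ lies above $\xi$, and $\xi_1,\dots,\xi_n$ ($n\ge0$) lie below $\xi$ in distinct directions.
\end{defn}

The case $n=0$ says that $u$ is non-increasing upwards.

\begin{lemma}\label{lem:sh}
\begin{enumerate}
\item If $0\ne f\in\cO(X)$, then $-\log|f|$ is super-harmonic. Positive multiples, finite minima and finite-valued lower limits of super-harmonic functions are super-harmonic.
\item Let $u\ge\log H_i$ be super-harmonic, with $u(\xi)=\log H_i(\xi)$. Then $\ddc\log H_i(\xi)\le0$ and $\pa_+\log H_i(\xi)\le0$.
\item Let $u$ be super-harmonic. Let $\xi_1,\dots,\xi_n$ be distinct points, none below another, such that $u$ is affine of slope $\le-1$ on an open segment going up from each $\xi_j$. Then $u(\zeta_{0,\rho'})-u(\zeta_{0,\rho})\le-n\log(\rho'/\rho)$ for $\rho$ close to $1$ and $\rho<\rho'<1$.
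\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $u=-\log|f|$ and $\xi=\zeta_{a,r}$. The term $j=0$ of \eqref{eq:mean} is at most minus the number of zeros of $f$ in $D(a,r^+)$. A term with $j\ge1$ is at most the number of zeros in the open disk of radius $r$ containing $\xi_j$. These disks are disjoint, so \eqref{eq:mean} holds. Moreover \eqref{eq:mean} says that $u(\xi)$ is at least a fixed convex combination of the $u(\xi_j)$, and this is preserved by the operations listed.

(2) The function $\log H_i$ also satisfies \eqref{eq:mean} at $\xi$. Take the $\xi_j$ close to $\xi$, either in the upward direction alone, or in that direction and in all the others where the slope is non-zero.

(3) Choose $\xi_j'$ below $\xi_j''$ on the given segment, both close to $\xi_j$. Consider the tree joining the $\xi'_j$ to $\zeta_{0,\rho'}$. Its vertices are the $\xi_j'$, the $\xi_j''$, the branching points, $\zeta_{0,\rho}$ (which lies above the preceding ones) and $\zeta_{0,\rho'}$. Call \emph{rate} of an edge the decrease of $u$ along it, going up, divided by its length. By \eqref{eq:mean}, the rate of the edge leaving an inner vertex upwards is at least the sum of the rates of the edges arriving from below. The $n$ lowest edges have rate $\ge1$, so the top edge has rate $\ge n$.
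\end{proof}

\section{A Cauchy--Hadamard formula for the partial heights}

\subsection{Minors and singular values}

For $0\le i\le\mu$, let $\Delta_{i,N}(\xi)$ be the largest absolute value at $\xi$ of an $i\times i$ minor of the $(N+1)\mu\times\mu$ matrix $J_N$ with blocks $G_{[0]}=I,\,G_{[1]},\dots,G_{[N]}$. We set
\begin{equation}\label{eq:tH}
\tH_i(\xi)=\liminf_{N\to\infty}\Delta_{i,N}(\xi)^{-1/N}\,.
\end{equation}

Fix $\xi$ and $t$, and write $R_j=R_j(\xi)$. For $v\in\Omega^\mu$ put
\[
y_{v,N}=\sum_{n\le N}G_{[n]}(t)\,v\,(x-t)^n\,,\qquad \|v\|_N=\max_{n\le N}|G_{[n]}(t)\,v|\,.
\]
Thus $y_{v,N}$ is a Taylor polynomial of the solution with value $v$ at $t$, and $|v|\le\|v\|_N\le\|v\|_{N+1}$. Apply the theory of elementary divisors to $J_N(t)$, over the valuation ring of $\Omega$. We get an orthonormal basis $e_1(N),\dots,e_\mu(N)$ of $\Omega^\mu$ and numbers $\sigma_1(N)\ge\dots\ge\sigma_\mu(N)\ge1$ such that
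\[
\Big\|\sum_jc_je_j(N)\Big\|_N=\max_j|c_j|\,\sigma_j(N)\,,\qquad \Delta_{i,N}(\xi)=\sigma_1(N)\cdots\sigma_i(N)\,.
\]
Let $W_{j,N}$ be the span of $e_j(N),\dots,e_\mu(N)$.

The space $V_\xi(R_j)$ has dimension $\ge\mu-j+1$, so it contains a non-zero vector in the span of $e_1(N),\dots,e_j(N)$. Hence $\sigma_j(N)$ is at most the maximum of $\|v\|_N/|v|$ on $V_\xi(R_j)$. Since $R_j\le1$, this gives
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\sigma_j(N)^{1/N}\le R_j^{-1}\,.
\end{equation}

\begin{prop}\label{prop:tH}
We have $H_i\le\tH_i\le\tH_{i-1}$, and $\log\tH_i$ is super-harmonic.
\end{prop}

\begin{proof}
The inequalities follow from \eqref{eq:upper} and $\sigma_i(N)\ge1$. In particular $\log\tH_i$ is finite, and Lemma \ref{lem:sh}(1) applies.
\end{proof}

\begin{defn}
The index $j$ is \emph{regular} at $\xi$ if $\sigma_j(N)^{1/N}\to R_j(\xi)^{-1}$.
\end{defn}

\subsection{The first irregular index}

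\begin{prop}\label{prop:first}
If the indices $1,\dots,i-1$ are regular at $\xi$, then $\tH_i(\xi)=H_i(\xi)$.
\end{prop}

\begin{proof}
It suffices to prove that \eqref{eq:upper} is an equality for $j=i$. Otherwise there is $\nu$ with $0<\nu<-\log R_i$ and $\sigma_i(N)\le e^{\nu N}$ for all large $N$. Put $\nu_j=-\log R_j$ for $j<i$, and $\nu_j=\nu$ for $j\ge i$. Then $\sigma_j(N)\le e^{\nu_jN+o(N)}$ for all $j$, with equality for $j<i$. Also $\nu_j>\nu$ for $j<i$. Choose $\theta\in(0,1)$ so small that $\nu':=\nu+\theta(\nu_1-\nu)<-\log R_i$.

Write $e_j(N+1)=\sum_lb_{lj}(N)\,e_l(N)$. We have $|b_{lj}(N)|\le1$ and
\[
|b_{lj}(N)|\,\sigma_l(N)\le\|e_j(N+1)\|_N\le\sigma_j(N+1)\,.
\]
If $\nu_l>\nu_j$, then $l<i$. It follows that there is $N_0$ such that, for $N\ge n\ge N_0$,
\begin{equation}\label{eq:b}
|b_{lj}(N)|\le\exp\big(-(1-\theta)\max(\nu_l-\nu_j,0)\,n\big)\,.
\end{equation}
For fixed $n$, the matrices satisfying the bounds \eqref{eq:b} are stable under multiplication, by the ultrametric inequality. So the matrix expressing the $e_j(N)$ in terms of the $e_l(n)$ satisfies these bounds too. For $j\ge i$ and $N\ge n\ge N_0$ we obtain
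\begin{equation}\label{eq:slow}
\|e_j(N)\|_n\le\max_l\,e^{-(1-\theta)(\nu_l-\nu)n}\sigma_l(n)\le e^{\nu'n+o(n)}\,,
\end{equation}
where $o(n)$ does not depend on $N$.

Consider the projection $W_{i,N+1}\to W_{i,N}$ along $e_1(N),\dots,e_{i-1}(N)$. By \eqref{eq:b} it moves a vector $v$ by at most $e^{-\delta N}|v|$, for some fixed $\delta>0$, so it is an isometric isomorphism. Composing the inverses of these projections, we get isometries $W_{i,N_0}\to W_{i,N}$ which converge to an isometric embedding $W_{i,N_0}\to\Omega^\mu$. Its image has dimension $\mu-i+1$. By \eqref{eq:slow}, its elements satisfy $\|v\|_n\le e^{\nu'n+o(n)}|v|$, so they lie in $V_\xi(e^{-\nu'})$. This contradicts $e^{-\nu'}>R_i$.
\end{proof}

\subsection{Approximate solutions}

An irregular index produces polynomials which almost solve the system on too large a disk. If $R_j<1$, put $V_j^+=\bigcup_{\rho>R_j}V_\xi(\rho)$. This is a subspace of dimension $\le\mu-j$.

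\begin{lemma}\label{lem:approx}
Suppose that $j$ is not regular at $\xi$. Then there are $\rho_1\in(R_j,1)$, a constant $C$ and an infinite set $\cN\subset\N$ such that, for $N\in\cN$:
\begin{enumerate}
\item $|\na y_{v,N}|_{t,\rho}\le C(\rho/\rho_1)^N|v|$ for all $v\in W_{j,N}$ and all $\rho\le\rho_1$;
\item some $v_N\in W_{j,N}$ of norm $1$ is at distance $1$ from $V_j^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:upper}, and because $\sigma_j(N)\ge1$, there are $R_j<\rho_1<\rho_2<1$ such that $\sigma_j(N)\le\rho_2^{-N}$ on an infinite set $\cN$. Put $\rho'=\rho_1/\rho_2\in(\rho_1,1)$, and let $C$ be the norm of $\na$ on $D(t,\rho'^+)$. The vector $\na y_{v,N}$ vanishes to order $N$ at $t$. Therefore
\[
|\na y_{v,N}|_{t,\rho}\le(\rho/\rho')^N\,C\,|y_{v,N}|_{t,\rho'}\le C(\rho/\rho')^N\|v\|_N\le C(\rho/\rho_1)^N|v|\,.
\]
For (2), note that $\dim W_{j,N}>\dim V_j^+$. Take for $v_N$ one of $e_j(N),\dots,e_\mu(N)$ whose reduction is not in the reduction of the unit ball of $V_j^+$.
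\end{proof}

\begin{prop}\label{prop:regular}
The non-solvable indices are regular at $\xi$, and so is the index $1$.
\end{prop}

\begin{proof}
Suppose that $j$ is non-solvable and not regular. Choose $\rho$ with $R_j<\rho<\min(\rho_1,r(\xi))$, and put $y_N=y_{v_N,N}$. Then $\na y_N\to0$ on $D(t,\rho^-)$ as $N\to\infty$ in $\cN$. By Robba's theorem (Proposition \ref{prop:robba}), there are $z_N\to0$ in $\cO(D(t,\rho^-))^\mu$ with $\na z_N=\na y_N$. So $v_N-z_N(t)\in V_\xi(\rho)\subset V_j^+$, which contradicts Lemma \ref{lem:approx}(2).

Suppose now that $1$ is not regular. Let $Y_N=\sum_{n\le N}G_{[n]}(t)(x-t)^n$. Choose $\rho\in(R_1,\rho_1)$ so close to $R_1$ that
\[
q:=(\rho/\rho_1)(\rho/R_1)^{\mu-1}<1\,.
\]
Let $t'$ be a rational point above the point $\zeta_{t,\rho}$ of $X_\Omega$, in some extension of $\Omega$. By \eqref{eq:R1} we have $|Y_N(t')|=|Y_N|_{t,\rho}\le e^{o(N)}(\rho/R_1)^N$. Moreover $|\det Y_N(t')|\ge|\det Y_N(t)|=1$. By Cramer's rule and Lemma \ref{lem:approx}(1), the matrix $Z_N=Y_N\cdot Y_N(t')^{-1}$ satisfies
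\[
Z_N(t')=I\,,\qquad|\na Z_N|_{t,\rho}\le e^{o(N)}q^N\qquad(N\in\cN)\,.
\]
Apply Robba's theorem on $D(t',\rho^-)$. Subtracting from $Z_N$ a matrix which tends to $0$, we get a solution matrix on that disk, and it is invertible at $t'$ for large $N$. Hence $\limsup|G_{[n]}(t')|^{1/n}\le\rho^{-1}$. Since $|G_{[n]}(t)|\le|G_{[n]}|_{t,\rho}=|G_{[n]}(t')|$, formula \eqref{eq:R1} gives $R_1\ge\rho$, a contradiction.
\end{proof}

Propositions \ref{prop:first} and \ref{prop:regular} together give the following formula.

\begin{thm}\label{thm:formula}
For every $\xi\in X$ and every index $i\le\max(2,s(\xi)+1)$,
\[
H_i(\xi)=\tH_i(\xi)=\liminf_{N\to\infty}\Delta_{i,N}(\xi)^{-1/N}\,.
\]
\end{thm}

\section{Super-harmonicity and its defect}

\subsection{The unconditional bound}

\begin{thm}\label{thm:bound}
Let $\xi$ be of type 2 or 3, and put $m=\max(2,s(\xi)+1)$. For $1\le i\le\mu$, both $\ddc\log H_i(\xi)$ and $\pa_+\log H_i(\xi)$ are at most $\max(0,i-m)$. In particular $H_1$ and $H_2$ are always super-harmonic and monotone.
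\end{thm}

\begin{proof}
For $i\le m$, apply Lemma \ref{lem:sh}(2) to $u=\log\tH_i$, using Proposition \ref{prop:tH} and Theorem \ref{thm:formula}. For $i>m$, write $H_i=H_m\,R_{m+1}\cdots R_i$. Each of the last $i-m$ indices is solvable or over-solvable, so it contributes at most $1$ by Lemma \ref{lem:solv}.
\end{proof}

\subsection{Super-harmonicity and finiteness of cohomology}

Let $\xi$ be of type 2 or 3. After a translation, $\xi=\zeta_{0,r}$. We write $|\ |_\rho=|\ |_{0,\rho}$ and
\[
E_\rho=\cO(D(0,\rho^+))^\mu\,,\qquad E^\dagger=\bigcup_{r<\rho<1}E_\rho\,,\qquad H^1(\xi,\Sigma)=E^\dagger/\na E^\dagger\,.
\]
A finite, possibly empty, family $g=(g_1,\dots,g_l)$ in $E^\dagger$ defines a system of rank $\mu+l$,
\[
\Sigma_g\;:\qquad \na y=\sum_{j}z_jg_j\,,\qquad z_1'=\dots=z_l'=0\,,
\]
on an open disk containing $\xi$. These systems are the extensions of trivial systems by $\Sigma$ near $D(0,r^+)$. When dealing with a given $g$, we shrink and rescale $X$ so that the $g_j$ are analytic on $X$.

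\begin{thm}\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The space $H^1(\xi,\Sigma)$ is finite dimensional.
\item[(b)] For every $g$ and every $i$, we have $\ddc\log H_i(\xi,\Sigma_g)\le0$.
\item[(c)] For every $g$ and every $i$, we have $\pa_+\log H_i(\xi,\Sigma_g)\le0$.
\end{enumerate}
If they fail, the quantities in (b) and in (c) are unbounded above as $g$ and $i$ vary.
\end{thm}

The proof goes through a fourth condition:
\begin{enumerate}
\item[(d)] \emph{The space $Q(\Sigma)=\{y\in E_r:\ \na y\in E^\dagger\}/E^\dagger$ is finite dimensional.}
\end{enumerate}

\begin{lemma}\label{lem:closed}
Assume (d), and let $r<\rho<1$. There is a constant $C$ with the following property. For every $y\in\Omega[x]^\mu$ there is a solution $z$ of $\Sigma$ over $\Omega$, analytic on a disk $D(0,\rho'^-)$ with $\rho'>r$, such that $|y-z|_r\le C|\na y|_\rho$.
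\end{lemma}

\begin{proof}
By \eqref{eq:orth} it is enough to treat $y\in k[x]^\mu$. The space $Z=\{y\in E_r:\na y\in E_\rho\}$ is complete for the norm $\max(|y|_r,|\na y|_\rho)$. By (d), $Z\cap E^\dagger$ has a finite dimensional complement $F$ in $Z$. Let $r_n\in(r,\rho)$ decrease to $r$. The space $Z_n=Z\cap E_{r_n}$ is complete for the norm $\max(|y|_{r_n},|\na y|_\rho)$.

Now $Z$ is the union of the images of the continuous injections $Z_n\oplus F\to Z$. By Baire's theorem one of these images is not meagre, and by the open mapping theorem the corresponding injection is an isomorphism. For this $n$, there is a constant $C_1$ with
\[
|y|_{r_n}\le C_1\max(|y|_r,|\na y|_\rho)\qquad(y\in Z_n)\,.
\]
Choose $h\in\N$ with $C_1(r/r_n)^h<1$, and let $Z'\subset Z_n$ be the subspace of vectors vanishing to order $h$ at $0$. It is closed and of finite codimension. On $Z'$ we have $|y|_r\le(r/r_n)^h|y|_{r_n}$, hence $|y|_{r_n}\le C_1|\na y|_\rho$. So $\na Z'$ is closed in $E_\rho$, and therefore so is $\na Z_n$.

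By the open mapping theorem there is a constant $C$ such that, for every $y\in Z_n$, some $y_1\in Z_n$ satisfies $\na y_1=\na y$ and $|y_1|_{r_n}\le C|\na y|_\rho$. Polynomials lie in $Z_n$, and we take $z=y-y_1$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $g_1,\dots,g_l$ be linearly independent in $H^1(\xi,\Sigma)$, and put
\[
\Phi=\log H_{\mu+l}(-,\Sigma_g)-\log H_\mu(-,\Sigma)\,.
\]
Then $\pa_+\Phi(\xi)=l$. If moreover all the $g_j$ lie in $\na E_r$, then $\ddc\Phi(\xi)=l$.
\end{lemma}

\begin{proof}
For any system of rank $\mu$, the definition of the radii gives
\[
\log H_\mu(\eta)=-\int_0^1\big(\mu-\dim V_\eta(\rho)\big)\,\frac{d\rho}\rho\,.
\]
Hence $\Phi(\eta)=-\int_0^1\delta(\eta,\rho)\,d\rho/\rho$, where $\delta(\eta,\rho)$ is the rank of the family $g$ in the cokernel of $\na$ on $\cO(D(t_\eta,\rho^-))^\mu$, and $t_\eta$ is a rational point above $\eta$.

Let $\eta=\zeta_{0,r'}$ with $r'\ge r$. For $\rho\le r'$ we have $\delta(\eta,\rho)=0$, by Robba's theorem. For $\rho>r'$ the disk is $D(0,\rho^-)$, and $\delta(\eta,\rho)=l$ by the hypothesis and \S\ref{sec:ground}. So $\Phi(\eta)=l\log r'$.

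Suppose that the $g_j$ lie in $\na E_r$, and let $\eta$ be below $\xi$. Then $\delta(\eta,\rho)=0$ for $\rho\le r$, and as before $\delta(\eta,\rho)=l$ for $\rho>r$. So $\Phi$ is constant on $D(0,r^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The map $Q(\Sigma)\to H^1(\xi,\Sigma)$ induced by $\na$ has a kernel of dimension $\le\mu$. So (a) implies (d).

Assume (d). A function whose derivative is overconvergent is overconvergent, so $Q(\Sigma_g)\simeq Q(\Sigma)$. It is therefore enough to prove the inequalities in (b) and (c) for $\Sigma$ itself. Suppose that a solvable index $j$ is not regular at $\xi$. In the notation of Lemma \ref{lem:approx}, choose $\rho\in(r,\rho_1)$. As $|t|=r$, we have $|\na y_{v_N,N}|_\rho\to0$ for $N\in\cN$. By Lemma \ref{lem:closed}, the distance from $v_N$ to $V_j^+$ tends to $0$, which is absurd. In view of Proposition \ref{prop:regular}, all indices with $R_j(\xi)\le r$ are thus regular. For such an index $i$ we get $\tH_i(\xi)=H_i(\xi)$, and Lemma \ref{lem:sh}(2) applies. The remaining radii are constant near $\xi$. This proves (b) and (c).

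If (a) fails, Lemma \ref{lem:jump} applies with $l$ arbitrarily large. So the slopes in (c) are unbounded, and (c) fails. We have now shown that (a), (c) and (d) are equivalent. Finally, if (d) fails, the image of $Q(\Sigma)$ in $H^1(\xi,\Sigma)$ is infinite dimensional. The second part of Lemma \ref{lem:jump} then shows that the Laplacians in (b) are unbounded.
\end{proof}

\begin{rmk}
By the index theorem for open disks of \cite{PP5}, condition (a) holds when $\Sigma$ is free of Liouville numbers along the upward direction at $\xi$. No condition is needed along the other directions.
\end{rmk}

\subsection{The ends of the controlling graph}

The functions $\tH_i$ can replace the $H_i$ in counting arguments, because they agree with them at the relevant places.

\begin{prop}\label{prop:ends}
Suppose that the functions $\log H_i(\zeta_{0,\rho})$ are affine in $\log\rho$ for $\rho$ close to $1$, with slopes $-m_i$. Let $s$ be the number of indices $j$ with $\lim_{\rho\to1}R_j(\zeta_{0,\rho})<1$. Then $\Gamma$ has at most $\sum_{i=1}^\mu m_{\min(i,s)}$ ends.
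\end{prop}

\begin{proof}
Let $\xi$ be an end. It is not of type 1, by Lemma \ref{lem:solv}. The radii are constant below $\xi$. Let $I$ be a short open segment going up from $\xi$, on which the $\log R_j$ are affine and any two of them are everywhere equal or nowhere equal. Since $\Gamma$ is locally finite and contains $\xi$, some radius is not constant on $I$. Let $R_j$ be the first one.

By Lemma \ref{lem:solv}, $R_j(\xi)\le r(\xi)$. So the indices smaller than $j$ are non-solvable on $I$, and $H_j=\tH_j$ on $I$ by Theorem \ref{thm:formula}. As $\tH_j$ is non-increasing upwards, $R_j$ decreases along $I$. Hence $j$ is non-solvable on $I$. Let $i\ge j$ be the last index with $R_i=R_j$ on $I$. Then $\tH_i=H_i$ on $I$, and the slope of $\log H_i$ on $I$ is negative. By Theorem \ref{thm:finite} it is an integer, so it is $\le-1$. We attach this index $i$ to $\xi$.

Consider $n\ge0$ ends with the same index $i$, and put $i_*=\min(i,s)$. Along $\zeta_{0,\rho}$, for $\rho$ close to $1$, we have
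\[
H_i\le\tH_i\le\tH_{i_*}=H_{i_*}\,,
\]
and $H_i/H_{i_*}\to1$ as $\rho\to1$. Apply Lemma \ref{lem:sh}(3) to $\log\tH_i$ and let $\rho'\to1$. We obtain
\[
n\log(1/\rho)\le\log H_{i_*}(\zeta_{0,\rho})-\lim_{\rho'\to1}\log H_{i_*}(\zeta_{0,\rho'})=m_{i_*}\log(1/\rho)\,.
\]
So $n\le m_{i_*}$, and it remains to sum over $i$.
\end{proof}

Let now $Y$ be the analytification of a smooth connected projective curve of genus $g\ge1$ over $k$, and let $\Gamma_0$ be its minimal skeleton. For $\xi\in\Gamma_0$ put $\chi(\xi)=2g(\xi)-2+n(\xi)$, where $g(\xi)$ is the genus of $\xi$ and $n(\xi)$ is its valency in $\Gamma_0$. Then $\chi(\xi)\ge0$ and $\sum_\xi\chi(\xi)=2g-2$.

A vector bundle of rank $\mu$ with connection on $Y$ has radii $R_j:Y\to(0,1]$, normalized with respect to $\Gamma_0$. They are continuous, piecewise log-affine, and controlled by a finite graph containing $\Gamma_0$ \cite{PP2}. On each component of $Y\setminus\Gamma_0$, identified with $X$, they are the radii considered so far. On the skeleton one has
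\begin{equation}\label{eq:skel}
\ddc\log H_i(\xi)\le i\,\chi(\xi)\qquad(\xi\in\Gamma_0)\,.
\end{equation}
This is \cite[Thm.~3]{PP4}; a technical hypothesis made there, automatic for $p\ne2$, is removed in \cite{BP}.

\begin{thm}\label{thm:global}
The graph controlling all the radii of a connection of rank $\mu$ on $Y$ has at most $(g-1)\,\mu\,(\mu+1)$ ends outside $\Gamma_0$.
\end{thm}

\begin{proof}
Fix $i$. For $\xi\in\Gamma_0$, let $i_\xi$ be the minimum of $i$ and of the number of $j$ with $R_j(\xi)<1$. Let $M_i(\xi)$ be the sum of the slopes of $\log H_{i_\xi}$ in the directions out of $\xi$ that leave $\Gamma_0$. If $i_\xi<j\le i$, then $R_j$ takes its maximal value $1$ at $\xi$. So $\pa_b\log H_i\le\pa_b\log H_{i_\xi}$ for every direction $b$ out of $\xi$. By \eqref{eq:skel} for the index $i_\xi$,
\[
M_i(\xi)+\sum_{b\subset\Gamma_0}\pa_b\log H_i(\xi)\le i_\xi\,\chi(\xi)\le i\,\chi(\xi)\,.
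\]
Sum over $\xi\in\Gamma_0$. The slopes along $\Gamma_0$ cancel, and we get $\sum_\xi M_i(\xi)\le i(2g-2)$. By Proposition \ref{prop:ends}, applied to each component of $Y\setminus\Gamma_0$, the number of ends is at most $\sum_i\sum_\xi M_i(\xi)\le(g-1)\mu(\mu+1)$.
\end{proof}

\section{Counterexamples}

\subsection{Removing a singularity by conjugation}

Put $\rho_*=(\omega\,|p/2|)^{1/2}<1$. We use the Gauss--Weierstrass operator
\[
T=\exp(p\,\pa^2/2)=\sum_{m\ge0}\Big(\frac p2\Big)^m\frac{(2m)!}{m!}\cdot\frac{\pa^{2m}}{(2m)!}\,.
\]
On a closed disk of radius $\rho$, the operator $\pa^n/n!$ has norm $\le\rho^{-n}$. So the $m$-th term has norm at most $(\rho_*/\rho)^{2m}e^{o(m)}$. The same holds for $T^{-1}=\exp(-p\,\pa^2/2)$. Hence \emph{$T$ is an automorphism of $\cO(D(a,\rho^-))$ for every $a\in\Omega$ and every $\rho>\rho_*$}. It commutes with restrictions and with $\pa$, and
\begin{equation}\label{eq:conj}
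T^{\pm1}\,x\,T^{\mp1}=x\pm p\,\pa\,.
\end{equation}

\begin{lemma}\label{lem:R1}
Let $\Sigma$ be a system of rank $\mu$ on $X$ whose determinant is $p\,w'+xw=0$. Let $a\in\Omega$ with $\rho_*<|a|<1$. If $\Sigma$ has $\mu-1$ independent solutions on $D(a,|a|^-)$, then $R_1(a)=\omega|p|/|a|$.
\end{lemma}

\begin{proof}
On $D(a,|a|^-)$ the given solutions span a trivial submodule, and the quotient is isomorphic to the determinant. On an open disk, an extension of trivial modules is trivial. So, for $\rho\le|a|$, the system is trivial on $D(a,\rho^-)$ if and only if
\[
w=\exp\big(-a(x-a)/p\big)\,\exp\big(-(x-a)^2/2p\big)
\]
converges there. The first factor has radius $\omega|p|/|a|=|2|\rho_*^2/|a|$. The second is a unit on the disk of radius $|2|\rho_*$, which is larger. So $w$ has radius $\omega|p|/|a|$, and this is less than $|a|$.
\end{proof}

\subsection{An irreducible equation of order three}

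The \emph{type} of $\alpha\in\Z_p\setminus\Z$ is $\tau(\alpha)=\liminf_{n\to+\infty}|\alpha-n|^{1/n}$. It is unchanged when an integer is added to $\alpha$, and it equals $1$ when $\alpha$ is rational. Consider the operator of Bessel type
\[
P_\alpha=x\pa^2-\alpha\pa-p^2\,.
\]
Its solutions in $\Omega[[x]]$ are the multiples of
\[
f_\alpha=\sum_{n\ge0}\frac{(-p^2x)^n}{n!\,\alpha(\alpha-1)\cdots(\alpha-n+1)}\,.
\]
By Lemma \ref{lem:binom}, the radius of convergence of $f_\alpha$ is $\kappa\,\tau(\alpha)$, where $\kappa=\omega^2/|p|^2\ge1$.

\begin{lemma}\label{lem:bessel}
For every $\alpha\in\Z_p$ and every $a\in\Omega$ with $0<|a|<1$, the equation $P_\alpha y=0$ has two independent solutions on $D(a,|a|^-)$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ is rational and not an integer. Then $f_\alpha$ and $f_{-\alpha-2}$ converge on $X$. The functions $f_\alpha$ and $(x/a)^{\alpha+1}f_{-\alpha-2}$ are solutions on $D(a,|a|^-)$. They are independent, since no non-zero meromorphic function $u$ on $X$ satisfies $xu'=(\alpha+1)u$.

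We now use the Dwork--Robba bound in rank $2$ (\cite{DR}, \cite[IV.3.1]{DGS}, \cite[\S4.2]{BDV}). It states that if a system with bounded analytic matrix $A$ on $D(a,\rho^-)$ is trivial on that disk, then
\[
|A_{[n]}(a)|\le n\,\rho^{-n}\max(1,\rho\sup|A|)\qquad(n\ge1)\,.
\]
The companion matrix $A$ of $P_\alpha$ has entries $0$, $1$, $p^2/x$, $\alpha/x$. Taking $\rho=|a|$ we get $|A_{[n]}(a)|\le n|a|^{-n}$. Since $A_{[n]}(a)$ is a polynomial in $\alpha$, this inequality extends by density to all $\alpha\in\Z_p$.
\end{proof}

\begin{thm}\label{thm:example}
Let $p$ be any prime and $0\le\rho_0<1$. There is $\alpha\in\Z_p$ such that the operator
\[
L=p\,\pa^3+x\,\pa^2-\alpha\,\pa-p^2
\]
has the following properties.
\begin{enumerate}
\item At every point of the annulus $\rho_*<|x|<1$, its radii are
\[
R_1=\omega|p|/|x|\,,\qquad R_2=|x|\,,\qquad R_3=\max(|x|,\rho_0)\,.
\]
\item The associated connection is irreducible on $D(0,\rho^-)$ for all $\rho$ with $\max(\rho_*,\rho_0)<\rho\le1$.
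\end{enumerate}
In particular, if $\rho_0>\rho_*$, then $\ddc\log H_3=1$ at $\zeta_{0,\rho_0}$, and $\pa_+\log H_3=1$ at $\zeta_{0,\rho}$ for all $\rho\in[\rho_0,1)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:types} we may choose $\alpha$ with $\tau(\alpha)=\tau(-\alpha)=\rho_0/\kappa$. Then $f_\alpha$ and $f_{-\alpha-2}$ both have radius $\rho_0$. By \eqref{eq:conj}, the operator $L$ and its formal adjoint $L^*=-p\pa^3+x\pa^2+(\alpha+2)\pa-p^2$ satisfy
\[
L=T\,P_\alpha\,T^{-1}\,,\qquad L^*=T^{-1}P_{-\alpha-2}\,T
\]
on every open disk of radius $>\rho_*$.

(1) Let $a\in\Omega$ with $\rho_*<|a|<1$. By Lemma \ref{lem:bessel}, $L$ has exactly two independent solutions on $D(a,|a|^-)$. Lemma \ref{lem:R1} then gives the value of $R_1$. For $\rho>|a|$ we have $D(a,\rho^-)=D(0,\rho^-)$. On this disk the solutions of $L$ are the multiples of $Tf_\alpha$ if $\rho\le\rho_0$, and there is no non-zero solution if $\rho>\rho_0$. This gives the values of $R_2$ and $R_3$.

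(2) Let $M$ be the connection on $D(0,\rho^-)$, and let $0\to M'\to M\to M''\to0$ be exact, with $M'$ and $M''$ non-zero. Choose $r$ with $\max(\rho_*,\rho_0)<r<\rho$, and a rational point $t$ above $\zeta_{0,r}$. On $D(t,r^-)$, the module $M$ has two independent horizontal sections. If neither $M'$ nor $M''$ were trivial there, it would have at most $({\rm rk}\,M'-1)+({\rm rk}\,M''-1)=1$. So one of them is trivial on $D(t,r^-)$. By \eqref{eq:R1} and the maximum principle, it is then trivial on $D(0,r^-)$. Thus $L$ or $L^*$ has a non-zero solution on $D(0,r^-)$. This is impossible, since $r>\max(\rho_*,\rho_0)$.
\end{proof}

\begin{rmk}
View $L$ as a connection on $\mathbb P^1\setminus\{1,\infty\}$ over $\Q_p$. Then $X$ is a component of the complement of the minimal skeleton. So the monotonicity theorem \cite[Thm.~6.6]{KedPoly} does not extend to $p>0$. If $\rho_0>\rho_*$ is not in $p^{\Q}$, the polygon breaks at a point which is of type 3 over $\C_p$. The assertion on such points in \cite[Rmk.~6.8]{KedPoly} therefore also needs a restriction when $p>0$.
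\end{rmk}

\begin{rmk}
Let $p$ be odd and $\rho_0=0$. By continuity, all three radii equal $\rho_*$ at $\zeta_{0,\rho_*}$. After rescaling, $L$ thus defines an irreducible overconvergent isocrystal on the affine line, of rank $3$ and irregularity $2$. If the Grothendieck--Ogg--Shafarevich formula held for it, its index would be $1$ and it would have a non-zero horizontal section.
\end{rmk}

\subsection{Optimality of the bound}

\begin{thm}\label{thm:sharp}
Let $s\ge1$, or let $s=0$ and $p$ be odd. Put $m=\max(2,s+1)$, and let $\mu>m$. There are a system of rank $\mu$ on $X$ and a point $\xi$ with $s(\xi)=s$ such that
\[
\ddc\log H_i(\xi)=\pa_+\log H_i(\xi)=i-m\qquad(m\le i\le\mu)\,.
\]
\end{thm}

\begin{proof}
Let $l=\mu-m$ and $0\le\tau<1$. By Lemma \ref{lem:types} there are $\alpha\in\Z_p\setminus\Z$ and disjoint infinite sets $S_1,\dots,S_l\subset\N$ along each of which $|\alpha-n|^{1/n}\to\tau$. Put $h_j=\sum_{n\in S_j}x^n\in\cO(X)$. Consider the system of rank $l+2$
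\[
p\,y''+x\,y'-\alpha\,y=\sum_jz_j\,Th_j\,,\qquad z_1'=\dots=z_l'=0\,.
\]
By \eqref{eq:conj}, on an open disk of radius $>\rho_*$ the substitution $y=Tu$ turns the first equation into $(x\pa-\alpha)u=\sum_j z_jh_j$.

Let $\rho_*<|a|<1$. On $D(a,|a|^-)$ the function $(x/a)^\alpha$ is a unit, so the space of solutions has dimension $l+1$. On $D(0,\rho^-)$ we must have
\[
u=\sum_jz_j\sum_{n\in S_j}\frac{x^n}{n-\alpha}\,.
\]
So, for $\rho>\rho_*$, the dimension is $l$ if $\rho\le\tau$, and $0$ if $\rho>\tau$. With Lemma \ref{lem:R1} we conclude that, on the annulus $\rho_*<|x|<1$,
\[
R_1=\omega|p|/|x|\,,\qquad R_2=|x|\,,\qquad R_3=\dots=R_{l+2}=\max(|x|,\tau)\,.
\]

For $s=1$, take $\tau>\rho_*$ and $\xi=\zeta_{0,\tau}$. For $s>1$, add $s-1$ copies of an equation $y'=cy$ whose constant radius $\omega/|c|$ is smaller than $\omega|p|$.

For $s=0$ and $p$ odd, take $\tau=0$ and $\xi=\zeta_{0,\rho_*}$. Since $\rho_*^2=\omega|p|$, all the radii equal $\rho_*$ at $\xi$, by continuity. Below $\xi$ they are $\ge\rho_*$ by \eqref{eq:R1}, and $\le\rho_*$ by Lemma \ref{lem:solv}. Their upward slopes are $-1,1,\dots,1$, and the formula follows.
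\end{proof}

\section*{Appendix. Robba's surjectivity theorem and Liouville numbers}
\addcontentsline{toc}{section}{Appendix. Robba's surjectivity theorem and Liouville numbers}
\setcounter{section}{1}\setcounter{thm}{0}
\renewcommand{\thesection}{\Alph{section}}

We collect three auxiliary facts. The first goes back to Robba \cite{Robba}, whose argument we follow. The other two are elementary; compare \cite[Ch.~VI]{DGS} and \cite[Ch.~13]{KedBook}.

\begin{prop}\label{prop:robba}
Let $K$ be a complete extension of $\Q_p$, let $a\in K$ and $r>0$, and let $t$ be a rational point above $\xi=\zeta_{a,r}$ in some extension of $K$. Let $G\in M_\mu(\sH(\xi))$ and $0<\rho\le r$. Then $\na=\pa-G$ is surjective on $\cO(D(t,\rho^-))^\mu$. Every sequence tending to $0$ in this space is the image of a sequence tending to $0$.
\end{prop}

\begin{proof}
The second assertion follows from the first by the open mapping theorem for Fr\'echet spaces. Put $F=\sH(\xi)$. Taylor expansion at $t$ embeds $F$ in $\cO(D(t,r^-))$, isometrically for each norm $|\ |_{t,\rho'}$ with $\rho'<r$. By the cyclic vector lemma, it is enough to show that every non-zero $L\in F[\pa]$ is surjective on $\cO(D(t,\rho^-))$. By factoring, we may suppose $L$ irreducible.

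For $\rho'\le r$ put
\[
\Big\|\sum_nf_n\frac{\pa^n}{n!}\Big\|_{\rho'}=\max_n|f_n|\,\rho'^{-n}\,.
\]
This norm on $F[\pa]$ is submultiplicative and invariant under the formal adjoint. For $\rho'<r$ it bounds the operator norm on $\cO(D(t,\rho'^+))$. The left ideal $I=F[\pa]L^*$ is maximal, so it is either closed or dense for $\|\ \|_\rho$.

If $I$ is closed, $F[\pa]/I$ is a finite dimensional normed space over the complete field $F$. So the coordinates of $\pa^n/n!$ in the basis $1,\pa,\pa^2,\dots$ of this space are $O(\rho^{-n})$. All solutions of $L^*$ at $t$ then converge on $D(t,\rho^-)$. By duality the same holds for $L$, and $L$ is surjective by variation of constants.

If $I$ is dense, there is $B\in F[\pa]$ with $\|1-B^*L^*\|_\rho<1$. Then $\|1-LB\|_{\rho'}<1$ for all $\rho'\le\rho$ close to $\rho$. The series $B\sum_n(1-LB)^n$ defines a right inverse of $L$ on $\cO(D(t,\rho^-))$.
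\end{proof}

\begin{lemma}\label{lem:binom}
Let $\alpha\in\Z_p\setminus\Z$ and $b_n=n!/\big(\alpha(\alpha-1)\cdots(\alpha-n)\big)$. Then $\limsup_n|b_n|^{1/n}=\tau(\alpha)^{-1}$.
\end{lemma}

\begin{proof}
Decomposition into partial fractions gives $b_n=\sum_{m\le n}(-1)^{n-m}\binom nm(\alpha-m)^{-1}$. This transformation is unipotent with integer coefficients. So
\[
\max_{m\le n}|b_m|=\max_{m\le n}|\alpha-m|^{-1}\,.
\]
The numbers $|b_m|$ and $|\alpha-m|^{-1}$ are all $\ge1$. For such a sequence, passing to the running maximum does not change the upper limit of the $n$-th roots.
\end{proof}

\begin{lemma}\label{lem:types}
For every $\tau\in[0,1)$ there is $\alpha\in\Z_p\setminus\Z$ with $\tau(\alpha)=\tau(-\alpha)=\tau$.
\end{lemma}

\begin{proof}
Put $e(n)=\lceil n\log_p(1/\tau)\rceil$ if $\tau>0$, and $e(n)=n^2$ if $\tau=0$. Choose $n_0\ge1$ such that $p^{e(n)}\ge3n$ for all $n\ge n_0$. Define
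\[
n_{j+1}=p^{e(n_j)}-n_j\,,\qquad a_j=(-1)^jn_j\,.
\]
Then $n_{j+1}\ge2n_j$ and $a_{j+1}-a_j=\pm p^{e(n_j)}$. The $e(n_j)$ increase strictly, because $p^{e(n_{j+1})}\ge3n_{j+1}>n_{j+1}+n_j$. So $\alpha=\lim a_j$ exists in $\Z_p$, and $|\alpha-a_j|=p^{-e(n_j)}$. Hence $|\alpha-a_j|^{1/n_j}\to\tau$, and the $a_j$ take both signs infinitely often. Also $\alpha\notin\Z$, since otherwise $\alpha-a_j$ would be a non-zero multiple of $p^{e(n_j)}\ge3n_j$ for all $j$.

Let $a=\pm n$ be an integer with $n_j\le n<n_{j+1}$ and $a\ne a_j$. The ordinary absolute value of $a-a_j$ is at most $n+n_j<p^{e(n_j)}$. So $|\alpha-a|=|a-a_j|\ge1/(2n)$. The integers other than the $a_j$ therefore do not lower the types.
\end{proof}

\begin{thebibliography}{PPpot}

\bibitem[Bal]{Bal} F.~Baldassarri, \emph{Continuity of the radius of convergence of differential equations on $p$-adic analytic curves}, Invent. Math. 182 (2010).

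\bibitem[BDV]{BDV} F.~Baldassarri and L.~Di Vizio, \emph{Continuity of the radius of convergence of $p$-adic differential equations on Berkovich analytic spaces}, arXiv:0709.2008.

\bibitem[BP]{BP} V.~Bojkovi\'c and J.~Poineau, \emph{Pushforwards of $p$-adic differential equations}, Amer. J. Math. 142 (2020).

\bibitem[CD]{CD} G.~Christol and B.~Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier 44 (1994).

\bibitem[DGS]{DGS} B.~Dwork, G.~Gerotto and F.~Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton, 1994.

\bibitem[DR]{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).

\bibitem[Ke1]{KedBook} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[Ke2]{KedPoly} K.~S.~Kedlaya, \emph{Convergence polygons for connections on nonarchimedean curves}, in Nonarchimedean and tropical geometry, Springer, 2016. Numbering as in arXiv:1505.01890.

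\bibitem[La]{Lazard} M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES 14 (1962).

\bibitem[PPpot]{PPpot} J.~Poineau and A.~Pulita, \emph{Continuity and finiteness of the radius of convergence of a $p$-adic differential equation via potential theory}, arXiv:1209.6276.

\bibitem[PP2]{PP2} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation II: continuity and finiteness on Berkovich curves}, Acta Math. 214 (2015).

\bibitem[PP3]{PP3} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation III: global decompositions}, arXiv:1308.0859.

\bibitem[PP4]{PP4} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation IV: controlling graphs}, arXiv:2412.02341.

\bibitem[PP5]{PP5} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation V: local index theorems}, arXiv:1309.3940.

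\bibitem[Pu]{Pul} A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation I: affinoid domains of the Berkovich affine line}, Acta Math. 214 (2015). Numbering as in arXiv:1208.5850.

\bibitem[Ra]{Rag} M.~S.~Raghunathan, \emph{A proof of Oseledec's multiplicative ergodic theorem}, Israel J. Math. 32 (1979).

\bibitem[Ro]{Robba} P.~Robba, \emph{On the index of $p$-adic differential operators I}, Ann. of Math. 101 (1975).

\end{thebibliography}

\end{document}
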